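\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\two}{\mathtt{2}}
\newcommand{\key}[1]{\langle #1 \rangle}

\begin{document}
\title{The follower entropies of a conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
French and Pavlov showed that conjugacies of shift spaces preserve extender entropy and the vanishing of follower entropy, but not the value of follower entropy. We determine how that value can vary. If two conjugate shifts have follower entropies $a<b$, then finitely many conjugates lead from $a$ to $b$ in steps of size at most $a$. We prove a converse, and conclude that a nonempty compact set $K\subset[0,\infty)$ is the closure of the set of follower entropies of a conjugacy class if and only if no gap of $K$ is longer than $\min K$. Our examples are mixing, and their predecessor, extender, and topological entropies can be prescribed at the same time.
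\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The follower, predecessor, and extender entropies $h_F$, $h_P$, $h_E$ of a shift space measure how much must be remembered about a long word in order to know how it can be continued. They were introduced by French and Pavlov \cite{FP}, building on \cite{french, KM}. The main results of \cite{FP} are that $h_E$ is a conjugacy invariant and that the condition $h_F=0$ is a conjugacy invariant. An example there shows that $h_F$ itself is not. Callard, Paviet Salomon, and Vanier \cite{CPV} have since extended the invariance of $h_E$ to $\mathbb{Z}^d$, and characterized its values on effective and sofic shifts, also under mixing hypotheses. We know of no further results on the behavior of $h_F$ under conjugacy.

Here we study the set $S_F(X)$ of follower entropies of all shifts conjugate to $X$, and the analogous set $S_P(X)$. In these terms, \cite{FP} shows that $S_F(X)\subset[0,h_E(X)]$, and that $S_F(X)=\{0\}$ whenever $0\in S_F(X)$. The second statement turns out to be the case $a=0$ of a general law: any $a<b$ in $S_F(X)$ are joined by a finite increasing sequence in $S_F(X)$ with steps at most $a$ (Theorem~\ref{chain}). For instance, $S_F(X)$ is never $\{1,2,4\}$. We also show that $h_F$ is an invariant of one-sided conjugacy (Theorem~\ref{onesided}), and that $h_F$ and $h_P$ vary independently over a conjugacy class (Theorem~\ref{product}).

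Our main result is that, up to closure, there are no other restrictions (Theorem~\ref{main}). Specifically, nonempty compact sets $K,K'\subset[0,\infty)$ and numbers $\alpha,\beta$ occur together as
\[
\big(\overline{S_F(X)},\ \overline{S_P(X)},\ h_E(X),\ h(X)\big)
\]
if and only if $\max(K\cup K')\le\alpha\le\beta$ and neither set has a gap longer than its own minimum. We also characterize the sets $S_F(X)$ themselves, except in one borderline situation which we leave open: the infimum is positive, is not attained, and equals the length of a gap (Theorem~\ref{exact} and Remark~\ref{open}).

We close with three applications. We find all possible values of $(h_F,h_P,h_E,h)$, extending the description of the pairs $(h_E,h)$ in \cite{FP} (Theorem~\ref{four}). We distinguish a shift with $h_F=h_P$ from its inverse (Theorem~\ref{inverse}). Finally, we show that the factor by which a conjugacy increases $h_F$ cannot be bounded in terms of radii alone (Theorem~\ref{radii}), so that a constant in \cite[Theorem 3.4]{FP} needs correction. Theorem numbers from \cite{FP} refer to its arXiv version.

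\section{Definitions and preliminaries}
\label{defns}

See \cite{LM} for background. Shift spaces are nonempty, two-sided, and over a finite alphabet $A$, and logarithms are in base $2$. We write $x[i,j]=x(i)\ldots x(j)$. The language of $X$ is $L(X)$, and $L_n(X)=L(X)\cap A^n$. We write $X^+=\{x[0,\infty) : x\in X\}$ for the associated one-sided shift and $\widehat{X}$ for the reversal of $X$. The system $(\widehat X,\sigma)$ is conjugate to $(X,\sigma^{-1})$.

\begin{definition}
The \textbf{follower}, \textbf{predecessor}, and \textbf{extender sets} of $w\in A^*$ are
\begin{gather*}
F_X(w)=\{y : wy\in L(X)\},\qquad P_X(w)=\{y : yw\in L(X)\},\\
E_X(w)=\{(y,y') : ywy'\in L(X)\}.
\end{gather*}
Put $F_X(n)=\{F_X(w) : w\in L_n(X)\}$. The \textbf{follower entropy} of $X$ is
\[
h_F(X)=\limsup_{n\to\infty}\tfrac1n\log|F_X(n)|.
\]
We define $P_X(n)$, $E_X(n)$, $h_P(X)$, and $h_E(X)$ in the same way.
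\end{definition}

The set $F_X(w)$ carries the same information as $F^\infty_X(w)=\{y : wy\in X^+\}$. We have $h_P(X)=h_F(\widehat X)$ and $\max(h_F(X),h_P(X))\le h_E(X)\le h(X)$, where $h$ is topological entropy. We will use two known results.

\begin{theorem}[\cite{FP}, Theorems 3.1 and 3.3]\label{FPthm}
The limit superior defining $h_E(X)$ is a limit, and conjugate shift spaces have the same extender entropy.
\end{theorem}

\begin{theorem}[\cite{FW}]\label{FWthm}
A word of length at least $p+q$ which has periods $p$ and $q$ also has period $\gcd(p,q)$.
\end{theorem}

\begin{definition}
The \textbf{follower spectrum} of $X$ is
\[
S_F(X)=\{h_F(Y) : Y \text{ is a shift space conjugate to } X\},
\]
and the \textbf{predecessor spectrum} is $S_P(X)=S_F(\widehat X)$.
\end{definition}

Since conjugacies are sliding block codes, both spectra are countable. By Theorem~\ref{FPthm}, they lie in $[0,h_E(X)]$.

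\begin{definition}
A \textbf{$\delta$-chain} from $a$ to $b$ in $S\subset\mathbb{R}$ is a finite sequence $a=s_1<\dots<s_r=b$ in $S$ with $s_{i+1}-s_i\le\delta$ for all $i$. A \textbf{gap} of a compact set $K\subset\mathbb{R}$ is a bounded component of $\mathbb{R}\setminus K$.
\end{definition}

\begin{definition}
A nonempty bounded countable set $S\subset[0,\infty)$ with infimum $m$ is \textbf{admissible} if one of the following holds:
\begin{enumerate}
\item[(A0)] $S=\{0\}$;
\item[(A1)] $m>0$, and any $a<b$ in $S$ are joined by an $m$-chain in $S$;
\item[(A2)] $0\notin S$ and $\overline S=[0,\sup S]$.
\end{enumerate}
\end{definition}

For $u\in A^N$ and $w\in A^*$, let $u\cdot w$ denote the last $N$ letters of $uw$. The next definition describes those foldings of de Bruijn graphs, in the terminology of \cite{BCO}, which remember the last letter read.

\begin{definition}
A \textbf{folding} is an equivalence relation $\theta$ on some $A^N$, $N\ge1$, such that whenever $u$ and $u'$ are equivalent, they have the same last letter, and $u\cdot w$ and $u'\cdot w$ are equivalent for all $w\in A^*$. For $x\in A^{\mathbb{Z}}$, let $\phi_\theta(x)(i)$ be the class of $x[i-N+1,i]$. We write $X_\theta=\phi_\theta(X)$.
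\end{definition}

As $\phi_\theta(x)(i)$ determines $x(i)$, the shift $X_\theta$ is conjugate to $X$.

\begin{definition}
For $U\subset A^N$ and $w\in A^*$, let $F_X(Uw)=\bigcup_{u\in U}F_X(uw)$ and
\[
f_X(U)=\limsup_{n\to\infty}\tfrac1n\log|\{F_X(Uw) : w\in A^n\}|.
\]
\end{definition}

It follows directly that
\begin{equation}\label{subadd}
f_X(\{u\})\le h_F(X)\quad\text{and}\quad f_X(U\cup U')\le f_X(U)+f_X(U').
\end{equation}

\section{The behavior of follower entropy within a conjugacy class}
\label{behavior}

\begin{theorem}\label{onesided}
If $X^+$ and $Y^+$ are conjugate, then $h_F(X)=h_F(Y)$.
\end{theorem}

\begin{proof}
Let $\phi:X^+\to Y^+$ be a conjugacy. Choose $k$ so that, for both $\phi$ and $\phi^{-1}$, coordinates $0,\dots,k$ of the input determine coordinate $0$ of the output. Let $v\in L_n(Y)$ with $n>k$, and write $[v]$ for its cylinder set. All points of $\phi^{-1}([v])$ begin with the same $w\in L_{n-k}(X)$, and membership in $\phi^{-1}([v])$ depends only on the first $n+k$ letters. So $\phi^{-1}([v])=\bigcup_{z\in Z}[wz]$ for some $Z\subset A^{2k}$, and
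\[
F_Y^\infty(v)=\sigma^n([v])=\phi\,\sigma^k\Big(F_X^\infty(w)\cap\bigcup_{z\in Z}[z]\Big).
\]
Therefore $|F_Y(n)|\le 2^{|A|^{2k}}|F_X(n-k)|$, and $h_F(Y)\le h_F(X)$. The other inequality follows by symmetry.
\end{proof}

The next proof uses the familiar way of separating a conjugacy into two one-sided parts (compare \cite[Section 7.1]{LM}).

\begin{theorem}\label{product}
For every shift space $X$,
\[
\{(h_F(Y),h_P(Y)) : Y\text{ is conjugate to }X\}=S_F(X)\times S_P(X).
\]
\end{theorem}

\begin{proof}
Let $Y_1,Y_2$ be conjugate to $X$, let $\phi:Y_1\to Y_2$ be a conjugacy, and let $r$ be a radius for both $\phi$ and $\phi^{-1}$. For $y\in Y_1$ put $y'=\sigma^r\phi(y)$, and let $Y$ consist of all sequences $(y(i),y'(i))_{i\in\mathbb{Z}}$. Then $Y$ is conjugate to $X$. Since $y[0,2r]$ determines $y'(0)$, the first projection is a conjugacy from $Y^+$ to $Y_1^+$. Since $y'[-2r,0]$ determines $y(0)$, the second is a conjugacy from $(\widehat Y)^+$ to $(\widehat{Y_2})^+$. By Theorem~\ref{onesided}, $h_F(Y)=h_F(Y_1)$ and $h_P(Y)=h_P(Y_2)$.
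\end{proof}

The proof of \cite[Theorem 3.4]{FP} rests on the observation that follower sets in a conjugate of $X$ come from bounded unions of follower sets in $X$. We need to know exactly which unions occur.

\begin{lemma}\label{fold}
For every folding $\theta$,
\[
h_F(X_\theta)=\max\{f_X(U) : U\text{ is a class of }\theta\}.
\]
Every element of $S_F(X)$ equals $h_F(X_\theta)$ for some folding $\theta$ of some $A^N$. Moreover, $\theta$ can be chosen so that equivalent words agree outside their first $s$ letters, where $1\le s\le N/3$.
\end{lemma}

\begin{proof}
The word $\phi_\theta(x)[0,n]$ carries the same information as the pair consisting of $U=\phi_\theta(x)(0)$ and $w=x[1,n]$. Fix $u\in U$. The followers of this word are obtained by taking $y\in F_X(Uw)$ and listing the classes of $u\cdot wy(1)$, $u\cdot wy(1)y(2)$, and so on. So its follower set determines $F_X(Uw)$, and is determined by $F_X(Uw)$ together with the class of $u\cdot w$. There are finitely many classes, and the first claim follows.

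Now let $\phi:X\to Y$ be a conjugacy. After composing with a power of $\sigma$, we can write $\phi(x)(i)=\Phi(x[i,i+M-1])$, with $\Phi$ defined on all of $A^M$. Let $s\ge1$ be a radius for $\phi^{-1}$, and let $N=3s+M$. Call two words in $A^N$ equivalent if they agree outside their first $s$ letters and sliding $\Phi$ along them gives the same word. Equivalent words share their last $M$ letters, so this relation is a folding $\theta$.

The class of $x[0,N-1]$ determines $\phi(x)(0)$. Conversely, $\phi(x)[0,N+s-1]$ determines $x[s,N-1]$, and hence that class. So $X_\theta^+$ and $Y^+$ are conjugate, and $h_F(X_\theta)=h_F(Y)$ by Theorem~\ref{onesided}.
\end{proof}

\begin{theorem}\label{chain}
Any $a<b$ in $S_F(X)$ are joined by an $a$-chain in $S_F(X)$. In particular, no gap of $\overline{S_F(X)}$ is longer than $\inf S_F(X)$.
\end{theorem}

\begin{proof}
We may assume that $h_F(X)=a$. Take $\theta,N,s$ as in Lemma~\ref{fold} with $h_F(X_\theta)=b$, and let $\Theta$ be the finite set of foldings of $A^N$ contained in the relation $\theta$. We will show that for every $t\in[a,b)$, some $\eta\in\Theta$ satisfies
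\begin{equation}\label{step}
t<h_F(X_\eta)\le t+a.
\end{equation}
Starting from $t=a$ and repeatedly replacing $t$ by $\min(b,h_F(X_\eta))$ then gives the chain; the process stops because $\Theta$ is finite.

Choose $\eta\in\Theta$ minimal under inclusion subject to $h_F(X_\eta)>t$, and a class $U$ of $\eta$ with $f_X(U)=h_F(X_\eta)$. By (\ref{subadd}), $|U|\ge2$.

\medskip
\noindent\textbf{Fact 1:} Some $u_0\in U$ is not of the form $u\cdot w$ with $u\in U$ and $1\le|w|\le s$.
\medskip

The words of $U$ share a suffix $z$ of length $N-s\ge2s$. Suppose that $u$ and $u\cdot w$ both lie in $U$, with $1\le |w|\le s$. (If this never happens, any $u_0$ will do.) Then $zw$ ends with $z$, and so has period $|w|$. By Theorem~\ref{FWthm}, the least period $p$ of $z$ divides $|w|$, and therefore $zw$ has period $p$. Writing $\ell(u)$ for the length of the longest suffix of $u$ with period $p$, we get
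\[
\ell(u\cdot w)=\min(N,\ell(u)+|w|).
\]
Only one word of length $N$ ends with $z$ and has period $p$, so the minimum of $\ell$ on $U$ is less than $N$. Any $u_0$ attaining this minimum proves Fact 1.

\medskip
Let $U'=U\setminus\{u_0\}$, and let $\eta'$ be the smallest equivalence relation for which each set $U'\cdot w$, $w\in A^*$, lies in one class. It is a folding contained in $\eta$. If $|w|\ge s$, then $U'\cdot w$ is a singleton, and if $0\le|w|<s$, then it does not contain $u_0$. So $\{u_0\}$ is a class of $\eta'$, and consequently so is $U'$. In particular $\eta'\ne\eta$, and minimality gives $f_X(U')\le h_F(X_{\eta'})\le t$. By (\ref{subadd}), $f_X(U)\le t+a$, which proves (\ref{step}).

Finally, let $(x,y)$ be a gap of $\overline{S_F(X)}$. Then $S_F(X)$ contains some $b\ge y$, and contains numbers $a\le x$ arbitrarily close to its infimum. A chain from $a$ to $b$ must cross the gap, so $y-x\le a$.
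\end{proof}

We now turn to the converse.

\begin{theorem}\label{realization}
Let $0\le\alpha\le\beta$, and let $S,T\subset[0,\alpha]$ be admissible. Then there is a topologically mixing shift space $X$ with
\[
S_F(X)=S,\quad S_P(X)=T,\quad h_E(X)=\alpha,\quad h(X)=\beta.
\]
\end{theorem}

Points of $X$ will be made of blocks, each consisting of a key, a string of bits, and a query about one bit. An ordinary key makes some of the bits visible in the follower set. A master key allows every query, and so hides all of the bits in any union in which it takes part. The idea of letting a conjugacy conceal which data have been selected comes from \cite[Theorem 3.6]{FP}. Testing a single bit in order to separate many words is the idea behind the semi-mirror shift of \cite{DR}; see also \cite{CPV}. Our task is to control all conjugates at once. To do so we end each key with a long run of one letter, which severely limits the sets of keys that a folding can merge.

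Let $C$ be the Cantor set of sequences $c=\ldots c(-1)c(0)$ over $\{\la,\lb\}$ with $c(i)=\la$ unless $-i$ is a perfect square. A \textbf{$d$-cylinder} is a nonempty subset of $C$ obtained by prescribing the last $d$ letters.

\begin{definition}
For $c\in C$ and an integer $j\ge0$, the \textbf{key} $\key{c,j}\in\{\la,\lb,\zero\}^{\mathbb{Z}}$ has $c(i-j)$ at each coordinate $i\le j$, and $\zero$ at each coordinate $i>j$. A \textbf{scheme} $\Gamma$ is a finite set of keys, of which at least one is designated a \textbf{master key}, together with a nonnegative \textbf{weight} for each key that is not a master key. For any set $V$ of keys, $\Gamma(V)$ is $0$ if $V$ contains a master key of $\Gamma$, and is otherwise the total weight of the keys of $\Gamma$ in $V$.
\end{definition}

\begin{definition}
Let $\theta$ be a folding of $A^N$, where $A\supset\{\la,\lb,\zero\}$. Two keys $\kappa,\kappa'$ lie in the same \textbf{cell at time $t\in\mathbb{Z}$} if $\phi_\theta(\kappa)$ and $\phi_\theta(\kappa')$ agree on $[t,\infty)$. Equivalently, $\kappa[t-N+1,t]$ and $\kappa'[t-N+1,t]$ are equivalent, and $\kappa,\kappa'$ agree on $(t,\infty)$. Let $\Gamma[\theta]$ be the maximum of $\Gamma(V)$ over all cells $V$ at all times. A sequence of schemes $(\Gamma_k)$ \textbf{realizes} $S$ if, for every such alphabet $A$,
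\[
S=\Big\{\limsup_{k\to\infty}\Gamma_k[\theta] : \theta\text{ is a folding over }A\Big\}.
\]
\end{definition}

\begin{lemma}\label{schemes}
Every admissible $S\subset[0,\alpha]$ is realized by a sequence of schemes whose total weights are at most $\alpha$, and equal to $\alpha$ infinitely often.
\end{lemma}

\begin{proof}
We first describe the cells of a folding $\theta$ of $A^N$. Let $O$ be the class of $\zero^N$, and let $\tau(c)$ be the least $i$ with $\phi_\theta(\key{c,0})(i)=O$. Then $1\le\tau\le N$, and $\tau$ is locally constant on $C$. By the definition of a folding, $\phi_\theta(\key{c,j})(i)=O$ exactly when $i\ge j+\tau(c)$. Therefore
\[
R_t=\{\key{c,j} : j+\tau(c)\le t\}
\]
is a cell at time $t$ whenever it is nonempty, and $j+\tau(c)$ is constant on every other cell at time $t$. Call these other cells \textbf{thin}. For each $c$, a thin cell contains at most one key of the form $\key{c,j}$.

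\medskip
\noindent\textbf{Fact 2:} Let $M\ge1$. Every function $\tau:C\to\{1,2,\dots\}$ which is constant on $M$-cylinders arises in this way from a folding. The folding can be chosen so that $c,c'$ lie in the same $M$-cylinder whenever $\key{c,0},\key{c',0}$ lie in the same thin cell.
\medskip

We use the string-matching automaton of \cite{AC}. Let $\Pi$ consist of all letters of $A$ and all nonempty prefixes of the words $c[-M+1,0]\,\zero^{\tau(c)-1}$, $c\in C$. Let $N$ be at least the length of every word in $\Pi$, and let $\pi(u)$ be the longest suffix of $u$ in $\Pi$. Since $\Pi$ is closed under taking nonempty prefixes, $\pi(u\cdot x)=\pi(\pi(u)x)$ for all $u\in A^N$ and $x\in A$. So equality of $\pi$ is a folding of $A^N$. Along $\key{c,0}$, the value of $\pi$ at coordinate $i$ is $c[-M+1,0]\,\zero^i$ for $0\le i<\tau(c)$, and is $\zero=\pi(\zero^N)$ for $i\ge\tau(c)$. This gives the first claim. The second follows by looking at coordinate $\tau(c)-1$, and Fact 2 is proved.

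\medskip
\noindent\textbf{Case (A0).} Fix $c\in C$. Let $\Gamma_k$ have master key $\key{c,0}$, and keys $\key{c,1},\dots,\key{c,k}$ of weight $\alpha/k$ each. If $R_t$ contains a weighted key, then it contains the master key, while a thin cell contains at most one key of $\Gamma_k$. So $\Gamma_k[\theta]\le\alpha/k$ for every $\theta$, and $(\Gamma_k)$ realizes $\{0\}$.

Interleaving this sequence with another does not change the set that the other realizes. So in the remaining cases we need only keep the total weights at most $\alpha$.

\medskip
\noindent\textbf{Case (A1).} Let $m=\inf S$, and write $S=\{b_1,b_2,\dots\}$, allowing repetitions. Choose a nonincreasing sequence $a_i\in S$ tending to $m$, with all $a_i=m$ if $m\in S$. For each $i$, choose an $m$-chain
\[
m=s_{i,1}<\dots<s_{i,r_i}
\]
in $S\cup\{m\}$ containing $a_i$ and $b_i$. Say $a_i=s_{i,l_i}$, and put $s_{i,0}=0$. Choose distinct points $c_1,c_1',c_2,c_2',\ldots$ of $C$ converging to a point which is none of them. Let $\Delta_i$ be the scheme with master key $\key{c_i',l_i+1}$, and with keys $\key{c_i,l}$ of weight $s_{i,l}-s_{i,l-1}$ for $1\le l\le r_i$.

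A thin cell $V$ has $\Delta_i(V)\le m$. At a sufficiently negative time, the cell of $\key{c_i,1}$ contains no other key of $\Delta_i$, and so has value exactly $m$. The set $R_t$ omits the master key iff $t\le l_i+\tau(c_i')$, and contains $\key{c_i,l}$ iff $l\le t-\tau(c_i)$. Therefore
\begin{equation}\label{ladder}
\Delta_i[\theta]=s_{i,l},\quad\text{where $l\in\{1,\dots,r_i\}$ is nearest to } l_i+\tau(c_i')-\tau(c_i).
\end{equation}

Let $(\Gamma_k)$ list each $\Delta_i$ infinitely often, so that $\limsup_k\Gamma_k[\theta]=\sup_i\Delta_i[\theta]$. Since $\tau$ is locally constant, $\Delta_i[\theta]=a_i$ for all large $i$. The supremum is thus the maximum of finitely many elements of $S\cup\{m\}$, at least one of which is in $S$. So it belongs to $S$.

Conversely, fix $n$, and choose $I\ge n$ with $a_i\le b_n$ for all $i>I$. By altering a large constant function on small clopen neighborhoods of $c_1',\dots,c_I'$, we can give $\tau(c_i')-\tau(c_i)$ arbitrary integer values for $i\le I$, while keeping it zero for $i>I$. By Fact 2 and (\ref{ladder}), some folding has $\Delta_n[\theta]=b_n$, $\Delta_i[\theta]=m$ for the other $i\le I$, and $\Delta_i[\theta]=a_i$ for $i>I$. For this folding the supremum is $b_n$.

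\medskip
\noindent\textbf{Case (A2).} Let $b=\sup S$, and let $D$ be the set of dyadic rationals in $[0,1]$.

\medskip
\noindent\textbf{Fact 3:} There is a surjection $\rho:D\to S\cup\{0\}$ such that $\rho(0)=\rho(1)=0$, $\rho(x)>0$ for $0<x<1/2$, $\rho(x)\to0$ as $x\to0$, and $\rho(x)/x$ is nonincreasing for $x>0$.
\medskip

The sets $D'=\{\log 2x : x\in D\cap(0,1/2)\}$ and $S'=\{\log(s/b) : s\in S\setminus\{b\}\}$ are countable and dense in $(-\infty,0)$. By Cantor's back-and-forth method, we build a bijection $g:D'\cup\{0\}\to S'\cup\{0\}$ with $g(0)=0$ and all difference quotients in $(0,1)$. Given a finite part of $g$, interpolate it linearly and continue to the left with slope $1/2$. This gives a homeomorphism of $(-\infty,0]$ with all difference quotients in $(0,1)$. The next unused element of $D'$ (or $S'$) determines a point of its graph. A small vertical (or horizontal) perturbation moves that point into $D'\times S'$ and preserves the finitely many strict inequalities required.

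Now put $\rho(x)=b\,2^{g(\log 2x)}$ for $0<x<1/2$, put $\rho(1/2)=b$ if $b\in S$, and put $\rho=0$ everywhere else. This proves Fact 3.

\medskip
Let $\mu$ be the probability measure on $C$ which makes the free coordinates independent and uniform. The set of measures of clopen sets is $D$. Choose a sequence $(W_k)$ listing each nonempty proper clopen subset of $C$ infinitely often, and integers $n_k\to\infty$ such that $W_k$ is a union of $n_k$-cylinders. The scheme $\Gamma_k$ has one key $\key{c,0}$ with $c\in Q$ for each $n_k$-cylinder $Q$. This key has weight $\rho(\mu(W_k))\mu(Q)/\mu(W_k)$ if $Q\subset W_k$, and is a master key otherwise.

Fix a folding $\theta$ of $A^N$, and identify $c$ with $\key{c,0}$. The cells at time $t$ cut $C$ into a finite partition $\mathcal V_t$, which is trivial for $t\ge N$. For $t<N$ its elements are unions of $(N-t)$-cylinders, and for $t<0$ each element lies in a $(-t)$-cylinder. By Fact 3,
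\[
\gamma=\sup\{\rho(\mu(V)) : V\in\mathcal V_t,\ t\in\mathbb{Z}\}
\]
is positive and attained, so $\gamma\in S$.

We claim that $\limsup_k\Gamma_k[\theta]=\gamma$. Whenever $W_k$ is a set attaining $\gamma$, we have $\Gamma_k[\theta]\ge\gamma$. For the upper bound, let $n_k>N$ and $V\in\mathcal V_t$. If $N-t\le n_k$, then $V$ is a union of $n_k$-cylinders. So either $\Gamma_k(V)=0$, or $V\subset W_k$ and
\[
\Gamma_k(V)=\frac{\rho(\mu(W_k))}{\mu(W_k)}\,\mu(V)\le\rho(\mu(V))\le\gamma.
\]
If $N-t>n_k$, then $V$ lies in an $(n_k-N)$-cylinder $Q$, and in the same way $\Gamma_k(V)\le\rho(\mu(Q\cap W_k))$. This tends to $0$ as $k\to\infty$, uniformly in $Q$, and the claim follows.

Finally, given $s\in S$, take a clopen set $W$ with $\rho(\mu(W))=s$. Apply Fact 2 with $M$ large, $\tau=1$ on $W$, and $\tau=2$ elsewhere. Every element of every $\mathcal V_t$ is then $W$, or $C$, or a subset of an $M$-cylinder. So $\gamma=s$ for sufficiently large $M$.
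\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
If $\beta=0$, take $X$ to be a single point. Assume that $\beta>0$, and let $(\Gamma_k)$ and $(\Gamma_k')$ be given by Lemma~\ref{schemes} for $S$ and $T$. Choose integers $d_k$ so that each of $\Gamma_k,\Gamma'_k$ has at most $d_k$ keys, and its keys are equal to $\zero$ on $(d_k,\infty)$ and pairwise distinct on $(-d_k,d_k]$. Repeating each term of a sequence finitely many times does not change the set realized, so we may assume that $d_k=o(k)$. We use only $k\ge k_0$, where $k_0$ is large enough that $d_k<k$ and that (\ref{kraft}) below holds.

\medskip
\noindent\textbf{The construction.} A \textbf{data word of rate $\lambda$} is a word whose $i$th letter is a binary string of length $\lfloor\lambda i\rfloor-\lfloor\lambda(i-1)\rfloor$. These strings, including the empty one, are treated as new symbols, called data letters. A data word of rate $\alpha$ and length $k^2$ carries $q_k=\lfloor\alpha k^2\rfloor$ bits.

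We distribute these bit positions among the weighted keys of $\Gamma_k$. (If $\alpha=0$, there is nothing to distribute.) Give a key of weight $\delta$ the share $\delta/\alpha$, and give what remains of the total share $1$ to a fictitious owner. Going from left to right, assign the $i$th position to an owner who so far has fewer than $i$ times its share; one exists, since only $i-1$ positions have been assigned. Of the first $i$ positions, every owner then has fewer than $1$ plus $i$ times its share. There are at most $d_k$ owners, so a set $V$ of weighted keys owns
\begin{equation}\label{own}
\begin{aligned}
&\text{at most $\Gamma_k(V)n+d_k$ positions in the first $n$ letters, and}\\
&\text{at least $\Gamma_k(V)k^2-d_k-1$ positions in all.}
\end{aligned}
\end{equation}
From now on, ``bit $p$'' of a data word means its $p$th bit counted \emph{from the right}.

A \textbf{block of stage $k$} is a word
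\[
\kappa[-k,k]\ \one^k\ w\ \two^p,
\]
where $\kappa$ is a key of $\Gamma_k$, $w$ is a data word of rate $\alpha$ and length $k^2$, $1\le p\le q_k+1$, and at least one of the following holds:
\begin{enumerate}
\item[(i)] $\kappa$ is a master key;
\item[(ii)] $p=q_k+1$;
\item[(iii)] $\kappa$ owns bit $p$, and bit $p$ of $w$ equals $1$.
\end{enumerate}
Let $\mathcal B_1$ be the set of these blocks for all $k\ge k_0$. Let $\mathcal B_2$ consist of the reversals of the blocks built in the same way from $(\Gamma_k')$. Let $\mathcal B_3$ consist of the blocks built with $\beta$ in place of $\alpha$ from a scheme whose only key is the master key $\key{c,0}$, for a fixed $c$. Write the three families over disjoint alphabets, and let $\#$ be one more letter.

The language of $X$ consists of all subwords of words $\#B_1\#B_2\#\cdots\#B_r\#$, where each $B_i$ is empty or in $\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3$. Then
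\begin{equation}\label{sync}
y\#y'\in L(X)\iff y\#\in L(X)\text{ and }\#y'\in L(X).
\end{equation}
Any two words of $L(X)$ can be extended and then joined by a run of $\#$ of arbitrary positive length, so $X$ is mixing.

Call a word \textbf{plain} if it contains no $\#$. The \textbf{shape} of a word is obtained by resetting all of its bits to $0$. The plain words in $L_n(X)$ have $2^{o(n)}$ shapes. Indeed, such a word consists of at most three runs, a word over $\{\la,\lb\}$ with at most $\sqrt n+1$ letters $\lb$, and a segment of a data word; and the sequence $(\lfloor\lambda i\rfloor-\lfloor\lambda(i-1)\rfloor)_i$ has at most $l+1$ subwords of each length $l$. Also, $l$ consecutive data letters of rate $\lambda$ carry at most $\lambda l+1$ bits.

\medskip
\noindent\textbf{Topological entropy.} The family $\mathcal B_3$ gives $h(X)\ge\beta$. Each family has at most $k(\beta k^2+1)2^{\beta k^2}$ blocks of stage $k$, all longer than $k^2+3k$. So for large $k_0$,
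\begin{equation}\label{kraft}
2^{-\beta}+\sum_{B\in\mathcal B_1\cup\mathcal B_2\cup\mathcal B_3}2^{-\beta(|B|+1)}\le1.
\end{equation}
By induction on $n$, there are then at most $2^{\beta n}$ words $B_1\#\cdots B_r\#$ of length $n$. Every word of $L(X)$ is plain or has the form $y\#B_1\#\cdots B_r\#y'$, with $r\ge0$ and $y,y'$ plain. There are at most $2^{\beta n+o(n)}$ plain words in $L_n(X)$, so $h(X)=\beta$.

\medskip
\noindent\textbf{Extender entropy.} At most $2^{\alpha n+o(n)}$ plain words of length $n$ come from $\mathcal B_1\cup\mathcal B_2$, and the extender set of a plain word from $\mathcal B_3$ depends only on its shape. By (\ref{sync}), the extender set of $y\#B_1\#\cdots B_r\#y'$ is $P_X(y\#)\times F_X(\#y')$, which is determined by $E_X(y)$ and $E_X(y')$. Hence $h_E(X)\le\alpha$.

For infinitely many $k$, the total weight of $\Gamma_k$ is $\alpha$, and then every bit is owned by a key. If two data words of length $k^2$ differ in bit $p$, owned by $\kappa$, then $(\#\kappa[-k,k]\one^k,\two^p\#)$ belongs to exactly one of their extender sets. So $|E_X(k^2)|\ge2^{q_k}$ for these $k$, and $h_E(X)=\alpha$.

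\medskip
\noindent\textbf{The spectra.} Let $A$ be the alphabet of $X$, let $\theta$ be a folding of $A^N$, and let $\gamma=\limsup_k\Gamma_k[\theta]$. We will prove that
\begin{equation}\label{formula}
h_F(X_\theta)=\gamma.
\end{equation}
By Lemma~\ref{fold}, this gives $S_F(X)=S$. Passing to $\widehat X$ exchanges the roles of $\mathcal B_1$ and $\mathcal B_2$, and the orientation of $\mathcal B_3$ will play no role, so the same argument gives $S_P(X)=T$.

Fix $\epsilon\in(0,1)$, and choose $k_1\ge k_0$ so that $\Gamma_k[\theta]\le\gamma+\epsilon$ and $d_k+N<\epsilon k$ for all $k>k_1$. Let $U$ be a class of $\theta$.

First consider a subword $v=z\one^ky$ of a block in $\mathcal B_1$ of stage $k>k_1$, where $z$ ends with $\zero$ and $y$ begins with a data letter. Every occurrence of $v$ lies in a block of stage $k$. Let $V$ be the set of keys $\kappa$ of $\Gamma_k$ for which some word of $L(X)$ ending with $\#\kappa[-k,k]$ also ends with $uz$ for some $u\in U$. By (\ref{sync}),
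\begin{equation}\label{union}
F_X(Uv)=\bigcup_{\kappa\in V}F_X(\#\kappa[-k,k]\one^ky).
\end{equation}
Put $t=k-|z|$. If $t\ge-d_k$, then $t-N+1\ge-k$. So $V$ consists of those keys of $\Gamma_k$ with $\kappa[t-N+1,t]\in U$ and $\kappa[t+1,k]=z$. That is, $V$ is empty or is the intersection of $\Gamma_k$ with a cell at time $t$. If $t<-d_k$, then $V$ has at most one element, and each single key is the intersection of $\Gamma_k$ with a cell at time $-d_k$. In both cases, $\Gamma_k(V)\le\Gamma_k[\theta]$.

\medskip
\noindent\textbf{Fact 4:} Among plain words $v\in L_n(X)$ of a given shape, $F_X(Uv)$ is determined by the bits of $v$ in a set of at most $(\gamma+2\epsilon)n+O(1)$ positions. The constant does not depend on the shape.
\medskip

This is clear if $v$ has at most $k_1^2$ data letters. Otherwise $v$ occurs only in blocks of stages $k>k_1$, and there are four cases.

If $v$ comes from $\mathcal B_3$, then no bit matters, by (i).

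Suppose that $v$ comes from $\mathcal B_2$, whose blocks begin with $\two^p$, and fix $u\in U$. If $uv$ includes the $\#$ preceding the block, then $u$ and the shape of $v$ determine $p$. They also determine the location of bit $p$, since bits are numbered from the end adjacent to $\two^p$. No other bit affects $F_X(uv)$. If $uv$ does not include that $\#$, then in any occurrence of a word $uvy'$ we can lengthen $\two^p$ to the left until (ii) holds, and so no bit of $v$ affects $F_X(uv)$. Altogether at most $|U|$ bits matter.

Suppose that $v$ comes from $\mathcal B_1$ and contains no $\zero$. All of the words $\kappa[-k,k]$ end with $\zero^N$. So in any occurrence of a word $uvy'$ with $u\in U$, the key of the block containing $v$ can be replaced by a master key without changing $uvy'$. Again no bit matters.

In the remaining case, (\ref{union}) applies, and $U$ and the shape of $v$ determine $k$ and $V$. If $V$ contains a master key, then its term in (\ref{union}) contains all of the other terms and does not depend on the bits. If not, only the bits owned by $V$ matter. By (\ref{own}) and $k\le n$, there are at most $\Gamma_k[\theta]n+d_k\le(\gamma+2\epsilon)n$ of them. This proves Fact 4.

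\medskip
So for each class $U$, plain words $v$ of length $n$ yield at most $2^{(\gamma+2\epsilon)n+o(n)}$ sets $F_X(Uv)$. Now suppose that $v=v''\#v'$ with $v'$ plain. By (\ref{sync}), $F_X(Uv)$ is either empty or equal to $F_X(\#v')=F_X(U_\#v')$, where $U_\#$ is the class of $\#^N$. Summing over the length of $v'$ gives $f_X(U)\le\gamma+2\epsilon$. Since $\epsilon$ was arbitrary, $h_F(X_\theta)\le\gamma$ by Lemma~\ref{fold}.

For the lower bound, let $k>k_1$ satisfy $\Gamma_k[\theta]>0$. Take a cell attaining $\Gamma_k[\theta]$, say at time $t$, and let $V$ be its intersection with $\Gamma_k$. Then $V$ contains no master key. At all times $t\le-d_k$ the cells separate the keys of $\Gamma_k$, and at times $t\ge d_k+N$ one cell contains them all. So we may assume that $-d_k\le t<d_k+N<k$.

For $\kappa\in V$, let $U$ be the class of $\kappa[t-N+1,t]$ and let $z=\kappa[t+1,k]$. Then (\ref{union}) holds with this set $V$ for $v=z\one^kw$, where $w$ is any data word of rate $\alpha$ and length $k^2$. If bit $p$ is owned by $V$, then $\two^p\#\in F_X(Uv)$ exactly when bit $p$ of $w$ equals $1$. By (\ref{own}), we obtain at least $2^{\Gamma_k[\theta]k^2-d_k-1}$ different sets $F_X(Uv)$ from words $v$ of a common length $k^2+O(k)$. There are finitely many classes, so $f_X(U)\ge\gamma$ for one of them. This proves (\ref{formula}), and with it the theorem.
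\end{proof}

To combine Theorems~\ref{chain} and~\ref{realization}, we need a simple test for admissibility.

\begin{lemma}\label{gaps}
Let $S$ be nonempty, bounded, and countable, with $m=\inf S>0$. Suppose that every gap of $\overline S$ has length at most $m$, and that the gaps of length exactly $m$ have both endpoints in $S$. Then $S$ is admissible.
\end{lemma}

\begin{proof}
Fix $a\in S$, and let $x$ be the supremum of the points reachable from $a$ by $m$-chains in $S$, including $a$ itself. Every point of $S\cap[a,x+m)$ is reachable, by truncating a chain and appending that point. If some $b>a$ in $S$ were not reachable, then $b\ge x+m$, and $(x,x+m)$ would be a gap. Both endpoints would lie in $S$, making $x$ and then $x+m$ reachable. This contradicts the choice of $x$.
\end{proof}

\begin{theorem}\label{main}
Let $K,K'\subset[0,\infty)$ be nonempty compact sets, and let $\alpha,\beta\in\mathbb{R}$. There exists a shift space $X$ with
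\[
\overline{S_F(X)}=K,\quad\overline{S_P(X)}=K',\quad h_E(X)=\alpha,\quad h(X)=\beta
\]
if and only if $\max(K\cup K')\le\alpha\le\beta$, every gap of $K$ has length at most $\min K$, and every gap of $K'$ has length at most $\min K'$. In that case, $X$ can be taken to be topologically mixing.
\end{theorem}

\begin{proof}
Necessity follows from Theorems~\ref{FPthm} and~\ref{chain}, applied to $X$ and $\widehat X$. For sufficiency, by Theorem~\ref{realization} it is enough to find an admissible dense subset of $K$, and likewise of $K'$. If $\min K=0$, then $K$ has no gaps, so it is $\{0\}$ or an interval $[0,b]$ with $b>0$; use $\{0\}$ or $\mathbb{Q}\cap(0,b]$. If $\min K>0$, apply Lemma~\ref{gaps} to a countable dense subset of $K$ containing the endpoints of all gaps.
\end{proof}

\begin{theorem}\label{exact}
Let $S\subset[0,\infty)$ be nonempty, bounded, and countable, and let $m=\inf S$. Suppose that $m\in S$, or that $m=0$, or that no gap of $\overline S$ has length exactly $m$. Then $S$ is the follower spectrum of a shift space if and only if any $a<b$ in $S$ are joined by an $a$-chain in $S$.
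\end{theorem}

\begin{proof}
By Theorems~\ref{chain} and~\ref{realization}, it suffices to show that the chain condition makes $S$ admissible. If $m=0\in S$, it forces (A0). If $0<m\in S$ and $a<b$ lie in $S$, insert $a$ into an $m$-chain from $m$ to $b$ and discard the smaller terms; this gives (A1). Now suppose that $m\notin S$. As at the end of the proof of Theorem~\ref{chain}, no gap of $\overline S$ is longer than $m$. This gives (A2) if $m=0$, and otherwise Lemma~\ref{gaps} applies.
\end{proof}

In particular, a finite set $\{s_1<\dots<s_r\}\subset[0,\infty)$ is a follower spectrum exactly when $s_{i+1}-s_i\le s_1$ for all $i$.

\begin{remark}\label{open}
We do not know whether the chain condition is sufficient for every nonempty bounded countable set $S$. By Lemma~\ref{gaps} and Theorem~\ref{exact}, a counterexample would have $0<\inf S\notin S$, and $\overline S$ would have a gap of length exactly $\inf S$ with an endpoint outside $S$.
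\end{remark}

\section{Applications}
\label{apps}

Our first application extends \cite[Theorem 4.3]{FP}, which realizes all pairs $h_E\le h$.

\begin{theorem}\label{four}
Nonnegative numbers $a,a',\alpha,\beta$ occur as $h_F(X)$, $h_P(X)$, $h_E(X)$, $h(X)$ if and only if $\max(a,a')\le\alpha\le\beta$. The shift $X$ can be chosen mixing, and so that all of its conjugates have these same four entropies.
\end{theorem}

\begin{proof}
The inequalities hold for every shift space. Conversely, singletons are admissible, so Theorem~\ref{realization} applies with $S=\{a\}$ and $T=\{a'\}$.
\end{proof}

In \cite{FP}, a shift is distinguished from its inverse when exactly one of $h_F$ and $h_P$ vanishes. Comparing spectra is a strictly stronger test.

\begin{theorem}\label{inverse}
If $(X,\sigma)$ is conjugate to $(X,\sigma^{-1})$, then $S_F(X)=S_P(X)$. There is a mixing shift space with $h_F=h_P=1$ for which this equality fails.
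\end{theorem}

\begin{proof}
The first claim holds because $S_P(X)=S_F(\widehat X)$. For the second, apply Theorem~\ref{realization} with $S=\{1\}$, $T=\{1,2\}$, and $\alpha=\beta=2$, and pass to a conjugate with $h_P=1$.
\end{proof}

\begin{theorem}\label{radii}
For every $\epsilon>0$, there is a $1$-block conjugacy $Y\to Y'$ whose inverse has radius $1$, with $0<h_F(Y)<\epsilon$ and $h_F(Y')=1$.
\end{theorem}

\begin{proof}
Let $X$ be the shift constructed in Theorem~\ref{realization} for $S=\mathbb{Q}\cap(0,1]$, $T=\{0\}$, and $\alpha=\beta=1$. In the notation of Case (A2), choose $W$ with $\rho(\mu(W))=1$. For large $M$ and $N=M+1$, let $\theta$ be the folding from Fact 2 for $\tau\equiv2$, and let $\theta'$ be the one for $\tau=1$ on $W$ and $\tau=2$ elsewhere. By (\ref{formula}) and the computation in Case (A2), $h_F(X_{\theta'})=1$, while $h_F(X_\theta)$ is positive and tends to $0$ as $M\to\infty$.

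Let $\Pi,\pi$ and $\Pi',\pi'$ define these foldings. Then $\Pi'\subset\Pi$, so $\pi$ determines $\pi'$, and the natural conjugacy $X_\theta\to X_{\theta'}$ is $1$-block. The set $\Pi\setminus\Pi'$ consists of the words $e\zero$ with $e=c[-M+1,0]$ and $c\in W$. So $\pi$ and $\pi'$ differ at coordinate $i$ exactly when $\pi'$ equals such a word $e$ at $i-1$ and the letter at $i$ is $\zero$. In that case $\pi$ equals $e\zero$ at $i$. Hence the inverse has radius $1$.
\end{proof}

\begin{remark}
The arXiv version of \cite[Theorem 3.4]{FP} states that a conjugacy of radius $r$, with inverse of radius $s$, multiplies $h_F$ by at most $2(r+s)$. Theorem~\ref{radii} shows that this constant is not correct. The argument there produces unions of up to $|A|^{2(r+s)}$ follower sets, but then counts unions of only $2(r+s)$ sets. With a constant depending also on the alphabet, the argument goes through. So the invariance of zero follower entropy proved in \cite{FP} is unaffected.
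\end{remark}

\end{document}
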